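\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bfa}{{\boldsymbol a}}
\newcommand{\bfb}{{\boldsymbol b}}
\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\bfd}{{\boldsymbol d}}
\newcommand{\bfk}{{\boldsymbol k}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fH}{\mathfrak H}
\allowdisplaybreaks[2]

\title{Explicit and Minimal Reductions\\ of the Ohno Relation\\
for Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
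Okuda and Ueno expanded the generating functions for the Ohno relation
in Mellin transforms of multiple polylogarithms, and asked for the
coefficients. We give a closed formula for them over the integers, and
decide exactly which Mellin transforms occur. We then reduce the family
of generating functions as far as possible: over the Laurent polynomials
with multiple zeta coefficients, we obtain a linear basis and a system of
algebraically independent generators. Finally, we disprove two formal
versions of their conjecture on the harmonic product.
\end{abstract}

\section{Introduction}

\subsection{Definitions and examples}

Our subject is the reduction of the Ohno relation for multiple zeta values
(MZVs) found by Okuda and Ueno \cite{OU}. A composition, or index, is a
finite sequence $\bfc=(c_1,\dots,c_n)$ of positive integers. Its weight is
$|\bfc|=c_1+\dots+c_n$. We put
\[
 \zeta_{<p}(\bfc)=\sum_{p>m_1>\dots>m_n>0}\frac1{m_1^{c_1}\cdots m_n^{c_n}},
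 \qquad \zeta_{<p}(\emptyset)=1 .
\]
The index is admissible if it is empty or $c_1\ge2$. In that case the limit
as $p\to\infty$ is the MZV $\zeta(\bfc)$.

\begin{defn}
The Ohno sum of an admissible index $\bfk=(k_1,\dots,k_n)$ is
\begin{align*}
 O(\bfk;\lambda)
 &=\sum_{e_1,\dots,e_n\ge0}\zeta(k_1+e_1,\dots,k_n+e_n)\lambda^{e_1+\dots+e_n}\\
 &=\sum_{m_1>\dots>m_n>0}\ \prod_{i=1}^n\frac1{m_i^{k_i-1}(m_i-\lambda)} .
\end{align*}
For a composition $\bfa=(a_1,b_1,\dots,a_s,b_s)$ of even length, let $\bfa'$
be its reversal, and set
\begin{gather*}
 \kappa(\bfa)=(a_1+1,\{1\}^{b_1-1},\dots,a_s+1,\{1\}^{b_s-1}),\\
 f(\bfa;\lambda)=O(\kappa(\bfa);\lambda),\qquad
 g(\bfa;\lambda)=f(\bfa';\lambda).
\end{gather*}
For any nonempty composition $\bfc$, set
\begin{equation}\label{eq.F}
 F(\bfc;\lambda)=\sum_{p=1}^\infty
 \frac{\zeta_{<p}(c_2,\dots,c_n)}{p^{c_1}(p-\lambda)} .
\end{equation}
\end{defn}

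We often omit the variable $\lambda$. The index $\kappa(\bfa')$ is the dual
of $\kappa(\bfa)$, and the Ohno relation \cite{Oh} is the equality $f=g$.
The function $F(\bfc)$ is the Mellin transform
$\int_0^1\mathrm{Li}_{\bfc}(z)z^{-\lambda-1}dz$ of the multiple polylogarithm
$\mathrm{Li}_{\bfc}(z)=\sum_p p^{-c_1}\zeta_{<p}(c_2,\dots,c_n)z^p$.
The identity
\begin{equation}\label{eq.split}
 \frac1{m^a}=\frac1{m^{a-1}(m-\lambda)}-\frac{\lambda}{m^a(m-\lambda)}
\end{equation}
writes $F(\bfc)$ as a $\Z[\lambda]$-linear combination of $f$'s. The same
combination of $g$'s is denoted by $G(\bfc)$.

The case $s=1$ illustrates what we shall prove. For commuting variables $X,Y$
our formula reads
\begin{multline}\label{eq.ht1}
 \sum_{a,b\ge1}f(a,b;\lambda)X^{a-1}Y^{b-1}
 =\Bigl(1-\sum_{a,b\ge1}\zeta(a+1,\{1\}^{b-1})X^aY^b\Bigr)\\
 \times\sum_{p=1}^\infty\frac1{(p-\lambda)(p-X-Y)}
 \prod_{m=1}^{p-1}\Bigl(1+\frac{XY}{m(m-X-Y)}\Bigr).
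\end{multline}
The coefficients of the second line are integral combinations of the
$F(\bfc)$, and all MZVs come from the first factor. For instance,
$f(2,2)=2F(3)+F(1,2)-\zeta(2)F(1)$. For general $s$ the formula keeps this
shape, but the factors become noncommuting operators.

\subsection{Main results and organization}

The main theorem of \cite{OU} states that each $f(\bfa)$ is a finite
$\Q$-linear combination of products $\zeta(\bfk)F(\bfc)$, and that $g(\bfa)$
is obtained from it by dualizing $\bfk$ and replacing $F$ by $G$.
It is an existence theorem. Okuda and Ueno listed the expansions up to
weight $6$, posed the problem of determining them in general, and stated a
conjecture involving the harmonic product.

The Ohno relation has since been placed between the derivation relation
\cite{IKZ} and Kawashima's relation \cite{Ka}. Hirose, Murahara, Onozuka and
Sato \cite{HMOS} found further linear relations among Ohno sums and counted
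such relations numerically; see also \cite{Mu}. Hirose, Maesaka, Seki and
Watanabe \cite{HMSW} proved that every MZV of positive weight is a
$\Z$-linear combination of MZVs of the same weight whose indices have no
entry $1$. To our knowledge, neither the problem nor the conjecture of
\cite{OU} has been treated in the literature.

We solve the problem in Theorem~\ref{thm.explicit}:
{\itshape the coefficient of $\zeta(\bfk)F(\bfc)$ is a matrix entry of an
explicit product of integral operators, and the total coefficient of each
$F(\bfc)$ is unique.}
Theorem~\ref{thm.support} says that
{\itshape $F(\bfc)$ occurs in some expansion if and only if $c_1$ exceeds the
number of entries $1$ among $c_2,\dots,c_n$.}
So only an exponentially small proportion of the family of \cite{OU} is used.

If powers of $\lambda^{\pm1}$ are admitted in the coefficients, the reduction
can be made optimal. By Theorem~\ref{thm.minimal},
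{\itshape the constant $1$ and the Ohno sums $O(2,k_2,\dots,k_n)$ with all
$k_i\ge2$ form a linear basis, and a subfamily counted by the necklace
numbers freely generates the algebra of all Ohno sums.}
This gives an analogue of the theorem of \cite{HMSW} for Ohno sums, and an
unconditional exponential lower bound for the dimension of the space studied
in \cite{HMOS}. Theorem~\ref{thm.conj} shows that
{\itshape two formal versions of the conjecture are false.}
A weaker version remains open.

The idea of shifting $\lambda$ by $1$ is due to Okuda and Ueno, and our
Proposition~\ref{prop.diff} is a variant of their difference relation.
The operators in it resemble the recursion of \cite{HMSW}; see \cite{vI} for
closed formulas related to a $q$-analogue of that recursion.

Section~\ref{sec.series} introduces the operators, and
Section~\ref{sec.results} states the reduction theorems. They are proved in
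Sections~\ref{sec.proof12} and \ref{sec.proof3}. Section~\ref{sec.conj}
deals with the conjecture. Section~\ref{sec.diff} contains the proof of the
difference relation.

\section{The generating series and its properties}\label{sec.series}

\subsection{Compositions and words}

Let $X,Y,q,r$ be noncommuting letters. To $\bfa=(a_1,b_1,\dots,a_s,b_s)$ we
attach the word
\[
 [\bfa]=rX^{a_1-1}qY^{b_1-1}r\cdots X^{a_s-1}qY^{b_s-1}r,
 \qquad[\emptyset]=r .
\]
Its weight is $|\bfa|$, its \emph{height} is $s$, and its \emph{degree} is
$|\bfa|-s$. Thus the height counts the letters $q$, and the degree counts the
letters $X,Y,q$. We use the same terms for $\bfa$ and $\kappa(\bfa)$.

Let $W$ be the space of formal series in the words $[\bfa]$, and write
$\langle\phi,\bfa\rangle$ for the coefficient of $[\bfa]$ in $\phi\in W$.
The duality $[\bfa]\mapsto[\bfa']$ reverses a word and exchanges $X$ with $Y$.
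We collect all Ohno sums in the series
\[
 \cF(\lambda)=\sum_{\bfa}f(\bfa;\lambda)[\bfa],\qquad f(\emptyset;\lambda)=1 .
\]

\subsection{Substitution operators}

\begin{defn}
We define operators on $W$ by making the following substitutions, with the
other letters fixed, and then discarding all words that begin with $Y$ or
end with $X$:
\begin{align*}
 A(t)&:\ q\mapsto q-t(Xq+qY-qrq),&
 \alpha_\lambda&:\ q\mapsto Xq+qY-qrq-\lambda q,\\
 B(t)&:\ r\mapsto r-t(Yr+rX-rqr),&
 \beta_\lambda&:\ r\mapsto Yr+rX-rqr-\lambda r,\\
 K(t)&:\ q\mapsto tq .
\end{align*}
The inverse of $A(t)$ is the substitution $q\mapsto q_t$, where $q_t$ is the
series obtained by iterating $q_t=q+t(Xq_t+q_tY-q_trq_t)$. We put
\[
 \Theta(t)=B(t)A(t)^{-1}=1+\sum_{j\ge1}\Theta_jt^j,\qquad
 \Xi(t)=K(-t)A(t)^{-1}=\sum_{j\ge0}\Xi_jt^j,
\]
and, for a nonempty composition $\bfc$,
\begin{equation}\label{eq.Omega}
 \Omega_{\bfc}=\Xi_{c_1}\Theta_{c_2}\cdots\Theta_{c_n}\beta_0 .
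\end{equation}
\end{defn}

A word of height $s$ has $s$ letters $q$ and $s+1$ letters $r$. Hence
\begin{equation}\label{eq.ab}
 \alpha_\lambda=A(1/\lambda)K(-\lambda)=\Xi(1/\lambda)^{-1},\qquad
 \beta_\lambda=-\lambda B(1/\lambda)K(-\lambda).
\end{equation}

\begin{lem}\label{lem.grading}
The operators $\Theta_j,\Xi_j,\beta_0$ have integer matrices, commute with the
duality, and never lower the height. The operator $\Theta_j$ raises the degree
by $j$. The element $\beta_0[\bfb]$ has degree $|\bfb|+1$ and involves only
words of positive height. The operator $\Omega_{\bfc}$ raises the weight by
$|\bfc|+1$.
\end{lem}

\begin{proof}
The first sentence is visible in the substitutions. In $A(t)$, $A(t)^{-1}$ and
$B(t)$, each factor $t$ accompanies exactly one new letter among $X,Y,q$.
The operator $\beta_0$ adds one such letter for each $r$, and
$\beta_0r=-rqr$. Finally, a word of height $s$ produced by $\Xi_j$ from a word
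of degree $d$ comes from the coefficient of $t^{j-s}$ in $A(t)^{-1}$. It has
degree $d+j-s$, and so weight $d+j$.
\end{proof}

\subsection{Properties of the generating series}

\begin{prop}\label{prop.diff}
For $\lambda\notin\Z_{\ge1}$ we have
\[
 \beta_{\lambda-1}\cF(\lambda-1)=(1-\lambda)\,\alpha_\lambda\cF(\lambda).
\]
\end{prop}

We prove this in Section~\ref{sec.diff}. We also need the following known fact.

\begin{prop}[{\cite[Proposition 2]{OU}}]\label{prop.partial}
There are $\cR_p\in W$, independent of $\lambda$, such that
\[
 \cF(\lambda)=r+\sum_{p=1}^\infty\frac{\cR_p}{p-\lambda}.
\]
Each coefficient converges absolutely and locally uniformly on
$\C\setminus\Z_{\ge1}$.
\end{prop}

\section{Explicit and minimal reductions}\label{sec.results}

\begin{thm}\label{thm.explicit}
For every nonempty composition $\bfa$ of even length,
\begin{align}
 f(\bfa;\lambda)&=\sum_{\bfb,\bfc}\langle\Omega_{\bfc}[\bfb],\bfa\rangle\,
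   \zeta(\kappa(\bfb))\,F(\bfc;\lambda),\label{eq.main}\\
 g(\bfa;\lambda)&=\sum_{\bfb,\bfc}\langle\Omega_{\bfc}[\bfb],\bfa\rangle\,
   \zeta(\kappa(\bfb'))\,G(\bfc;\lambda).\label{eq.maing}
\end{align}
Here $\bfb$ has even length and may be empty, $\bfc$ is nonempty, and
$|\bfb|+|\bfc|=|\bfa|-1$. The numbers
$\langle\Omega_{\bfc}[\bfb],\bfa\rangle$ are integers. Moreover
\eqref{eq.main} is the only expression of $f(\bfa)$ as a finite $\C$-linear
combination of the $F(\bfc)$.
\end{thm}

In particular, a relation $\sum_{\bfa\ne\emptyset}x_{\bfa}f(\bfa)=0$ with
constant coefficients holds if and only if
\[
 \sum_{\bfa,\bfb}x_{\bfa}\langle\Omega_{\bfc}[\bfb],\bfa\rangle\,
 \zeta(\kappa(\bfb))=0\qquad\text{for every }\bfc .
\]
In weight $w$ these are finitely many relations among MZVs of weight at most
$w-2$.

\begin{thm}\label{thm.support}
The function $F(c_1,\dots,c_n)$ has a nonzero coefficient in the expansion of
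some $f(\bfa)$ if and only if
\begin{equation}\label{eq.support}
 c_1>\#\{i\ge2: c_i=1\}.
\end{equation}
In that case one can take $|\bfa|=|\bfc|+1$. The number $N_j$ of such $\bfc$
of weight $j$ is given by
\[
 \sum_jN_jt^j=\frac{t}{1-t-2t^2+t^3}=t+t^2+3t^3+4t^4+9t^5+14t^6+\cdots .
\]
\end{thm}

Thus $N_j$ grows like $(2\cos\frac\pi7)^j=(1.8019\ldots)^j$, whereas there are
$2^{j-1}$ compositions of weight $j$.

Let $R_+$ be the $\Z[\lambda^{\pm1}]$-span of the MZVs of positive weight, and
let $R=\Z[\lambda^{\pm1}]+R_+$. By the harmonic product, $R$ is a ring and
$R_+$ is an ideal. We write $R_\Q$ for the $\Q$-span of $R$, and put
\[
 \cS=\{(2,k_2,\dots,k_n): n\ge1,\ k_2,\dots,k_n\ge2\}.
\]
The degree of such an index $\bfk$ is $|\bfk|-n$. There is one of degree $1$,
and there are $2^{j-2}$ of degree $j\ge2$.

\begin{thm}\label{thm.minimal}
\begin{enumerate}[\upshape (i)]
\item Every Ohno sum is an $R$-linear combination of $1$ and the $O(\bfk)$
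with $\bfk\in\cS$. These functions are linearly independent over $\C(\lambda)$.
\item There is a subset $\cL\subset\cS$ such that every Ohno sum is a
polynomial over $R_\Q$ in the $O(\bfk)$ with $\bfk\in\cL$, and these functions
are algebraically independent over $\C(\lambda)$. The set $\cL$ contains
$(2)$, and it has exactly
\[
 L_j=\frac1j\sum_{d\mid j}\mu(j/d)\,2^d
\]
elements of degree $j\ge2$, where $\mu$ is the M\"obius function.
\end{enumerate}
\end{thm}

By the independence statements, no member of either family can be omitted.

\begin{cor}\label{cor.drop}
\begin{enumerate}[\upshape (i)]
\item The Ohno sum of any nonempty admissible index is a
$\Z[\lambda^{\pm1}]$-linear combination of Ohno sums of nonempty indices
having no entry $1$.
\item For $w\ge4$, the Ohno sums of weight $w$ span a $\C$-vector space of
dimension at least the Fibonacci number $\mathrm{Fib}_{w-3}$, where
$\mathrm{Fib}_1=\mathrm{Fib}_2=1$.
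\end{enumerate}
\end{cor}

\section{Proofs and examples of Theorems~\ref{thm.explicit} and
\ref{thm.support}}\label{sec.proof12}

\subsection{Proof of Theorem~\ref{thm.explicit}}

Letting $\lambda\to1$ in Proposition~\ref{prop.diff} gives
$\alpha_1\cR_1=\beta_0\cF(0)$. Taking residues at $\lambda=p+1$, $p\ge1$, gives
$\beta_p\cR_p=-p\,\alpha_{p+1}\cR_{p+1}$. By \eqref{eq.ab} this means
\[
 \alpha_{p+1}\cR_{p+1}=\Theta(1/p)\,\alpha_p\cR_p .
\]
Therefore
\begin{equation}\label{eq.residue}
 \cR_p=\Xi\Bigl(\frac1p\Bigr)\Theta\Bigl(\frac1{p-1}\Bigr)\cdots
 \Theta\Bigl(\frac12\Bigr)\Theta(1)\,\beta_0\cF(0).
\end{equation}
Since $\Xi_0$ kills every word of positive height, expanding the product gives
\[
 \cR_p=\sum_{\bfc}p^{-c_1}\zeta_{<p}(c_2,\dots,c_n)\,\Omega_{\bfc}\cF(0).
\]
By Lemma~\ref{lem.grading}, the coefficient of each word is a finite sum.
Proposition~\ref{prop.partial} and \eqref{eq.F} now yield
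\begin{equation}\label{eq.series}
 \cF(\lambda)=r+\sum_{\bfc}F(\bfc;\lambda)\,\Omega_{\bfc}\cF(0),
\end{equation}
which is \eqref{eq.main}. The Ohno relation, which we recover from
\eqref{eq.main} in Section~\ref{sec.ohno}, turns \eqref{eq.main} into
\eqref{eq.maing}.

Up to a common sign, the residues of $F(\bfc)$ are the Taylor coefficients of
$\mathrm{Li}_{\bfc}$. The functions $1$ and $\mathrm{Li}_{\bfc}$ are linearly
independent over $\C$ \cite{MPH}. This proves the uniqueness. \qed

\subsection{Proof of Theorem~\ref{thm.support}}

Identify a word $[\bfa]$ of height $s\ge1$ with the commutative monomial
$\prod_iX_i^{a_i-1}Y_i^{b_i-1}$, and put $Y_0=X_{s+1}=0$. The
height-preserving parts of $\Theta(t)$ and $\Xi(t)$ are then the
multiplications by
\begin{equation}\label{eq.diag}
 \frac{\prod_{i=0}^s\bigl(1-t(Y_i+X_{i+1})\bigr)}
      {\prod_{i=1}^s\bigl(1-t(X_i+Y_i)\bigr)}
 \quad\text{and}\quad
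 \frac{(-t)^s}{\prod_{i=1}^s\bigl(1-t(X_i+Y_i)\bigr)} .
\end{equation}
If all variables except $X_1,Y_1$ are set to zero, the first becomes
$1+t^2X_1Y_1/(1-t(X_1+Y_1))$. So the height-preserving part of $\Theta_j$ is
injective for $j\ge2$. That of $\Xi_j$ is injective for $j\ge s$. For $j<s$,
the operator $\Xi_j$ kills all words of height $s$.

The height-preserving part of $\Theta_1$ is zero. What remains of $\Theta_1$
is the derivation $r\mapsto rqr$, $q\mapsto-qrq$, which raises the height by
exactly one. It inserts the pair $1,1$ into each of the $2s+1$ gaps of $\bfa$,
the two ends included, with alternating signs.

We claim that $\Theta_1$ is injective. Write
\[
 \bfa=(\{1\}^{e_0},d_1,\{1\}^{e_1},\dots,d_m,\{1\}^{e_m}),
 \qquad d_i\ge2,\ e_i\ge0 .
\]
The $e_i+1$ insertions at the $i$th run of $1$'s give the same composition.
They cancel if $e_i$ is odd. If $e_i$ is even, they leave one term, whose sign
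depends only on $i$ and the parities of $e_0,\dots,e_m$. Fix the $d_i$ and
these parities, and represent $\bfa$ by $\prod_iT_i^{\lfloor e_i/2\rfloor}$.
Then $\Theta_1$ is multiplication by $\sum_{e_i\text{ even}}\pm T_i$. Some
$e_i$ is even, because $m+\sum_ie_i=2s$. This proves the claim.

Now let $s=1+\#\{i\ge2:c_i=1\}$. The image of
$\Theta_{c_2}\cdots\Theta_{c_n}\beta_0$ involves only heights at least $s$, so
$\Omega_{\bfc}=0$ if $c_1<s$. If $c_1\ge s$, the part of height $s$ of
$\Omega_{\bfc}r$ is the image of $-rqr$ under a product of injective maps.
Hence $\langle\Omega_{\bfc}r,\bfa\rangle\ne0$ for some $\bfa$ of weight
$|\bfc|+1$. This integer is the whole coefficient of $F(\bfc)$ in $f(\bfa)$.

To count the solutions of \eqref{eq.support}, write $c_1=s+e$ with $e\ge0$.
Each later entry $1$ then contributes $2$ to the weight. The generating
function is
\[
 \frac t{1-t}\Bigl(1-t^2-\frac{t^2}{1-t}\Bigr)^{-1}=\frac t{1-t-2t^2+t^3},
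\]
as asserted. \qed

\subsection{Examples}

The part of height one of \eqref{eq.residue}, computed with \eqref{eq.diag},
gives \eqref{eq.ht1}.

At the other extreme, put $X=Y=0$ and $z=qr$. On series $r\phi(z)$, the
operator $A(t)$ replaces $\phi(z)$ by $\phi(z+tz^2)$, the operator $\Theta(t)$
multiplies it by $1+tz$, and $\beta_0$ replaces it by $-z\phi(-z^2)$. Lagrange
inversion then gives
\[
 O(\{2\}^n)=\sum_{\substack{i,j\ge0\\ e:=2i+j+1\le n}}(-1)^{i+j}
 \frac{e}{2n-e}\binom{2n-e}{n}\zeta(\{2\}^i)\,F(2n-e,\{1\}^j).
\]
For $n=3$ this is $2F(5)-2F(4,1)+F(3,1,1)-\zeta(2)F(3)$, in agreement with the
list in \cite{OU}. The weight $6$ part of that list contains nine different
$F(\bfc)$ with $|\bfc|=5$, in agreement with $N_5=9$.

\section{Hurwitz series and the proof of Theorem~\ref{thm.minimal}}
\label{sec.proof3}

\subsection{Comparison with Hurwitz series}

Let $\fH^1$ be the $\Q$-vector space on all indices. The harmonic product has
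unit $\emptyset$ and is defined by
\begin{equation}\label{eq.harmonic}
 (v,a)*(w,b)=(v*(w,b),a)+((v,a)*w,b)+(v*w,a+b).
\end{equation}
The same rule holds for first entries. The admissible indices span a
subalgebra $\fH^0$. We use two results of Hoffman \cite{Ho}. First, $\fH^1$ is
a polynomial algebra with one generator of weight $1$ and $L_j$ generators of
each weight $j\ge2$. Second, $\fH^1$ is the polynomial ring over $\fH^0$ in
the index $(1)$.

Put $P(\bfc)=\lambda F(1,\bfc;\lambda)$, where $\bfc$ may be empty. Partial
fractions give
\begin{equation}\label{eq.FP}
 F(a,\bfc)=\lambda^{-a}P(\bfc)-\sum_{i=2}^a\lambda^{i-a-1}\zeta(i,\bfc).
\end{equation}
Let $H$ be the algebra homomorphism from $\fH^1$ to meromorphic functions
determined by $H((1))=P(\emptyset)$ and
\[
 H(\bfk)=\sum_{m_1>\dots>m_n>0}\ \prod_i(m_i-\lambda)^{-k_i}
 \qquad(\bfk\text{ admissible}).
\]
We extend $H$ linearly to $R_\Q\otimes\fH^1$. Part (i) of the next lemma is
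known \cite{Bo}; we include its short proof.

\begin{lem}\label{lem.hurwitz}
\begin{enumerate}[\upshape (i)]
\item The functions $H(\bfk)$, for all indices $\bfk$, are linearly
independent over $\C(\lambda)$.
\item The function $P(c_1,\dots,c_n)-(-1)^{|\bfc|}H(1,c_n,\dots,c_1)$ is a
linear combination of the $H(\bfk)$ with $|\bfk|\le|\bfc|$. The coefficients
lie in the $\Q$-span of $1$ and the MZVs.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Delta\phi(\lambda)=\phi(\lambda+1)-\phi(\lambda)$. We first show that
\begin{equation}\label{eq.DH}
 \Delta H(v,a)=(-\lambda)^{-a}H(v).
\end{equation}
By \eqref{eq.harmonic}, the map $(v,a)\mapsto H(v,a)+(-\lambda)^{-a}H(v)$,
$\emptyset\mapsto1$, is an algebra homomorphism. It agrees with $H$ evaluated
at $\lambda+1$ on $(1)$ and on admissible indices, as one sees by separating
the terms with $m_n=1$. So the two agree everywhere.

(i) Suppose that $\sum\rho_{\bfk}H(\bfk)=0$ is a nontrivial relation. Choose it
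so that the greatest length $n$ of an index in it is minimal, and then so that
the number of indices of length $n$ is minimal. Clearly $n\ge1$. Normalize so
that $\rho_{(v,a)}=1$ for some $(v,a)$ of length $n$. Applying $\Delta$ gives
a relation with coefficients
\[
 \Delta\rho_{\bfk}+\sum_b(-\lambda)^{-b}\rho_{(\bfk,b)}(\lambda+1).
\]
By minimality these all vanish. So the coefficients of length $n$ are
constants, and $\Delta\rho_v=-\sum_b\rho_{(v,b)}(-\lambda)^{-b}$ has exactly
one pole in $\C$. This is impossible. Indeed, if $\rho_v$ has a pole, then its
leftmost and rightmost poles in one class modulo $\Z$ produce two distinct
poles of $\Delta\rho_v$.

(ii) The claim holds for $\bfc=\emptyset$. Suppose that $P(\bfc)=H(v)$ is an
expression of the required form. Summation by parts in
\[
 P(a,\bfc)=\sum_p\zeta_{<p}(a,\bfc)\Bigl(\frac1{p-\lambda}-\frac1p\Bigr)
\]
gives $\Delta P(a,\bfc)=F(a,\bfc)$; compare \cite[Proposition 3]{OU}.
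By \eqref{eq.FP} and \eqref{eq.DH}, the function
\[
 P(a,\bfc)-(-1)^aH(v,a)+\sum_{i=2}^a(-1)^{a+1-i}\zeta(i,\bfc)H((a+1-i))
\]
has period $1$. It is holomorphic for $\operatorname{Re}\lambda<1$, hence
entire. For $\operatorname{Re}\lambda\le0$ we have $|m-\lambda|\ge m$, so it
has at most polynomial growth there. It is therefore constant. Its value at
$\lambda=0$ lies in the span of $1$ and the MZVs, which completes the
induction.
\end{proof}

\subsection{A unimodular matrix}

Put $z_a=X^{a-1}qr$ and $\Theta_{\bfc}=\Theta_{c_1}\cdots\Theta_{c_n}$. The
index $(2,d_1+1,\dots,d_m+1)\in\cS$ corresponds to the word
$rz_1z_{d_1}\cdots z_{d_m}$, of degree $|\bfd|+1$. Let $T(\bfc,\bfd)$ be the
coefficient of this word in $\Theta_{\bfc}(rz_1)$.

\begin{lem}\label{lem.unimodular}
For each $j\ge0$, the square matrix $(T(\bfc,\bfd))_{|\bfc|=|\bfd|=j}$ has
determinant $\pm1$.
\end{lem}

\begin{proof}
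The substitutions fix $Y$, so we may put $Y=0$. We also suppress the initial
$r$. Both $A(t)$ and $B(t)$ now have the height-preserving part
$D=\prod_i(1-tX_i)$. Hence each $\Theta_c$ strictly raises the height.

Let $A^+$ and $B^+$ be the parts of $A(t)$ and $B(t)$ that raise the height by
one. The corresponding part of $\Theta(t)$ is $(B^+-A^+)D^{-1}$. Here
$B^+D^{-1}$ inserts $z_1$ before the $i$th factor $z_a$ and multiplies by
$t/(1-tX_i)$, or appends $tz_1$ at the end. The operator $A^+D^{-1}$ inserts
$z_1$ after the $i$th factor and multiplies by $t/(1-tX_i)$. In both cases we
sum over all choices. So the part $\theta_c$ of $\Theta_c$ that raises the
height by one is as follows: $\theta_1$ is left multiplication by $z_1$, and
for $c\ge2$, $\theta_c$ is the derivation
\[
 z_a\mapsto[z_1,z_{a+c-1}]=z_1z_{a+c-1}-z_{a+c-1}z_1 .
\]

Put $\theta_1'=\theta_1$. For $c\ge2$, let $\theta_c'$ be the derivation with
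$z_1\mapsto[z_1,z_c]$ and $z_a\mapsto0$ for $a\ge2$. It preserves the number
of factors $z_1$, while $\theta_c-\theta'_c$ increases that number. Order the
compositions first by length and then by the number of entries $1$. Then $T$
is block triangular. Its diagonal blocks are those of the block diagonal
matrix $T'$ defined with $\theta_c'$ in place of $\Theta_c$. It is enough to
prove that $T'$ is surjective over $\Z$.

Let $U$ be the $\Z$-span of all $\theta'_{c_1}\cdots\theta'_{c_n}z_1$. Let
$U_m$ be the span of the products of $m$ iterated commutators
\[
 [\cdots[[z_1,z_{d_1}],z_{d_2}],\dots,z_{d_l}]\qquad(l\ge0,\ d_i\ge2).
\]
These commutators arise from $z_1$ by applying the $\theta_c'$ with $c\ge2$.
So $U_1\subset U$, and each $U_m$ is stable under those derivations. If
$U_m\subset U$, then $z_1U_m\subset U$, and the identity
$(\theta_c'u)w=\theta_c'(uw)-u\,\theta_c'w$ gives $U_{m+1}\subset U$ by
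induction on $l$. Thus every $U_m$ lies in $U$.

Order words lexicographically with $z_1<z_2<\cdots$. Every word beginning with
$z_1$ is the smallest word, with coefficient $1$, of a product of such
commutators. So $U$ projects onto the $\Z$-span of the words beginning with
$z_1$, as required.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm.minimal} and Corollary~\ref{cor.drop}}

\begin{proof}[Proof of Theorem~\ref{thm.minimal}]
(i) By \eqref{eq.series} and \eqref{eq.FP} we have, coefficientwise,
\[
 \cF(\lambda)-r\equiv K(-1/\lambda)A(1/\lambda)^{-1}
 \sum_{\bfc}P(\bfc)\,\Theta_{\bfc}\beta_0\cF(0)\pmod{R_+},
\]
where $\bfc$ may be empty. Put $M_j=R_++\sum_{|\bfc|<j}R\,P(\bfc)$. The
operator $A(t)^{-1}-1$ strictly raises the degree, and
$\Theta_{\bfc}\beta_0[\bfb]$ has degree $|\bfc|+|\bfb|+1$. Hence, for $\bfa$
of height $s$ and degree $j\ge1$,
\begin{equation}\label{eq.leading}
 (-\lambda)^sf(\bfa)\equiv
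 -\sum_{|\bfc|=j-1}\langle\Theta_{\bfc}(rqr),\bfa\rangle P(\bfc)
 \pmod{M_{j-1}}.
\end{equation}
In particular $f(\bfa)\in M_j$. By Lemma~\ref{lem.unimodular} and induction,
\begin{equation}\label{eq.M}
 M_j=R_++\sum_{\bfk\in\cS,\ \deg\bfk\le j}R\,O(\bfk).
\end{equation}
By Lemma~\ref{lem.hurwitz}, the functions $1$ and $P(\bfc)$ with $|\bfc|<j$
are linearly independent over $\C(\lambda)$. The functions $1$ and $O(\bfk)$
of \eqref{eq.M} span the same space and are equal in number. So they are
independent too.

(ii) By \eqref{eq.leading} and Lemmas~\ref{lem.hurwitz} and
\ref{lem.unimodular}, for $\bfk\in\cS$ of length $n$ and degree $j$ we have
\[
 (-\lambda)^nO(\bfk)=H(w_{\bfk}+\text{terms of weight less than }j).
\]
Here the $w_{\bfk}$ form a $\Q$-basis of the span of the indices of weight $j$
that begin with $1$, and the lower terms have coefficients in $R_\Q$.

Let $\fH^1_+$ be the span of the nonempty indices. The identity
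\[
 (a)*(1,w)=(a+1,w)+(a,1,w)+(1,(a)*w)
\]
shows, by induction on the first entry, that the indices beginning with $1$
span $\fH^1_+/(\fH^1_+*\fH^1_+)$. Choose $\cL\subset\cS$ so that the
$w_{\bfk}$ with $\bfk\in\cL$ give a basis of this quotient. By Hoffman's
theorem they are free generators of $\fH^1$, and their number in each weight
is as stated. After adding terms of lower weight, they are still free
generators of $R_\Q\otimes\fH^1$ over $R_\Q$.

By (i), every Ohno sum lies in $H(R_\Q\otimes\fH^1)$, and so is a polynomial
in the $O(\bfk)$ with $\bfk\in\cL$. Their algebraic independence over
$\C(\lambda)$ follows from Lemma~\ref{lem.hurwitz}~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.drop}]
(i) By \eqref{eq.M} and the theorem of \cite{HMSW} quoted in the introduction,
it suffices to treat $\zeta(\bfd)$ and $\zeta(\bfd)O(\bfk)$, where
$\bfk\in\cS$ and $\bfd$ is nonempty with no entry $1$. After multiplying out
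the series, these are sums of nested series with factors $m^{-a}$ and
$m^{1-a}(m-\lambda)^{-1}$, always with $a\ge2$. Now apply \eqref{eq.split}.

(ii) There are $\mathrm{Fib}_{w-3}$ elements of $\cS$ of weight $w$.
\end{proof}

\section{The harmonic product and the Ohno relation}\label{sec.conj}

Okuda and Ueno conjectured that their two expansions remain valid when the
products $\zeta(\bfk)F(\bfc)$ and their duals are replaced by harmonic
products \cite[Section 6]{OU}. For actual functions this is the same as their
theorem, because $\zeta:\fH^0\to\mathbb R$ is a homomorphism. The question
therefore concerns formal sums of indices. The relations to be imposed on
these sums are not specified in \cite{OU}, and we examine two choices.

Let $\hat f,\hat g,\hat F,\hat G\in\fH^0[[\lambda]]$ be obtained from the
defining Taylor series of $f,g,F,G$ by omitting the symbol $\zeta$. Thus
$\hat F(\bfc)=\sum_{l\ge0}(c_1+1+l,c_2,\dots,c_n)\lambda^l$. Let $u\mapsto u'$
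be the linear extension of duality to $\fH^0$. Let $\mathfrak O\subset\fH^0$
be the span of all Taylor coefficients of all $\hat f(\bfa)-\hat g(\bfa)$. The
conjecture asks for finitely many $u_{\bfc}\in\fH^0$ with
\begin{equation}\label{eq.conj}
 \hat f(\bfa)\equiv\sum_{\bfc}u_{\bfc}*\hat F(\bfc),\qquad
 \hat g(\bfa)\equiv\sum_{\bfc}u'_{\bfc}*\hat G(\bfc).
\end{equation}

\begin{thm}\label{thm.conj}
\begin{enumerate}[\upshape (i)]
\item For $\bfa=(2,1,1,1)$, the pair of congruences \eqref{eq.conj} has no
solution modulo $\mathfrak O[[\lambda]]$. In particular it has no solution as
a pair of equalities.
\item Let $\mathcal I\subset\fH^0((\lambda))$ be the $\Q(\lambda)$-span of all
$u*(\hat f(\bfb)-\hat g(\bfb))$ and all $v*\hat f(\bfb)$. Here $u\in\fH^0$, and
$v$ is a combination of nonempty admissible indices with $\zeta(v)=0$. There
is a nonempty $\bfa$ of weight at most $10$ for which the first congruence of
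\eqref{eq.conj} has no solution modulo $\mathcal I$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose that a solution exists. Since $\mathfrak O$ is graded by weight,
we may assume that $u_{\bfc}$ has weight $4-|\bfc|$. Formula \eqref{eq.main},
or the list in \cite{OU}, gives
\[
 f(2,1,1,1)=2F(4)-F(3,1)+F(2,2)-\zeta(2)F(2).
\]
Applying $\zeta$ and using the uniqueness in Theorem~\ref{thm.explicit}, we get
\[
 u_{(4)}=2,\quad u_{(3,1)}=-1,\quad u_{(2,2)}=1,\quad u_{(2)}=-(2),\quad
 u_{(1)}=\gamma\bigl((3)-(2,1)\bigr)
\]
for some $\gamma\in\Q$, and all other $u_{\bfc}$ vanish.

Let $\chi$ be the linear form on $\fH^0$ that equals $1$ on indices of length
one and on the indices $(2,\{1\}^a,b)$ with $a\ge0$, $b\ge1$, and equals $0$ on
all other indices. It is invariant under duality. On every Taylor coefficient
of $\hat f(\bfb)$, $\bfb\neq\emptyset$, it takes the value
$\chi(\kappa(\bfb))$. So $\chi$ vanishes on $\mathfrak O$. In particular it
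takes equal values on corresponding coefficients of $\hat F(\bfc)$ and
$\hat G(\bfc)$.

We apply $\chi$ to the coefficient of $\lambda$ in \eqref{eq.conj}. That
coefficient is $(4)$ for $\hat F(2)$, it is $(3,1)+(2,2)$ for $\hat G(2)$, and
it is $(3)$ for $\hat F(1)=\hat G(1)$. Direct expansion gives
\begin{gather*}
 \chi\bigl((2)*(4)\bigr)=2,\qquad\chi\bigl((2)*((3,1)+(2,2))\bigr)=1,\\
 \chi\bigl(((3)-(2,1))*(3)\bigr)=-1 .
\end{gather*}
The two congruences become $0=2-2-\gamma$ and $0=2-1+\gamma$, a contradiction.

(ii) We construct a grading and count dimensions over $\Q(\lambda)$. Identify
an index $\bfk$ with the sequence $(\zeta_{<p}(\bfk))_p$. This is injective on
$\fH^1$ by the linear independence of multiple polylogarithms, and it turns $*$
into the termwise product. All nested sums below are truncated in this way.

Let $V$ be the $\Q(\lambda)$-space of functions of $m$ with basis
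$m^{1-k}(m-\lambda)^{-1}$, $k\ge1$. The strictly nested sums with factors from
this basis are linearly independent, because at $\lambda=0$ they reduce to
distinct indices. Let $\cM$ be the span of all $\hat f(\bfa)$, including
$\hat f(\emptyset)=1$. It is spanned by $1$ and the nested sums with factors in
$V$ whose first factor is $O(m^{-2})$. Hence $\fH^0*\cM\subset\cM$.

Another basis of $V$ consists of $x_a=m^{-a}$ $(a\ge1)$ and
$y=(m-\lambda)^{-1}$. For a word $w$ in these letters, let $\{w\}$ be the
nested sum in which the inequality is weak where some $x_a$ is directly
followed by $y$, and strict elsewhere. It differs from the strictly nested sum
by shorter sums, so the $\{w\}$ are linearly independent. Grade their span by
$\deg x_a=a$ and $\deg y=1$. If we place the summation variable of each $y$ at
$m-\frac12$, all inequalities become strict, and a $y$ never coincides with an
$x_a$. So harmonic multiplication by an index of weight $i$ raises the degree
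by exactly $i$.

Define $h(\bfa)$ by
$\sum h(\bfa)[\bfa]=\alpha_\lambda\sum\hat f(\bfa)[\bfa]$. The operator
$\alpha_\lambda$ is triangular, invertible, and commutes with the duality. So
the $h(\bfa)$ form a basis of $\cM$, and the $h(\bfa)-h(\bfa')$ span the same
space as the $\hat f(\bfa)-\hat g(\bfa)$. By Lemma~\ref{lem.factor} below,
$h(\bfa)$ is homogeneous of degree $\deg\bfa$. Thus $\cM$ is graded, and
\[
 \dim\cM_j=\sum_{s\ge1}\binom{j+s-1}{2s-1}=1,\ 3,\ 8,\ 21,\ 55
 \qquad(j=1,\dots,5).
\]

Let $\fH^0_i$ denote the part of weight $i$ of $\fH^0$, with scalars extended
to $\Q(\lambda)$. Let $\mathcal J$ be the sum of the following three graded
subspaces of $\cM$. We bound each of them in degree $5$.
\begin{enumerate}[(a)]
\item The span of the $h(\bfa)-h(\bfa')$. Exactly $5$ of the $55$ compositions
of degree $5$ are self-dual, so the dimension is $25$.
\item The space $\sum_{i\ge2}\fH^0_i*\cM$. In degree $5$ it is
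\[
 \fH^0_5+\fH^0_4*\cM_1+\fH^0_3*\cM_2+\fH^0_2*\cM_3 .
\]
Here we may replace $\cM_2$ by a complement of $\fH^0_2$, and $\cM_3$ by a
complement of $\fH^0_3+\fH^0_2*\cM_1$. The last space has dimension $3$,
because $\cM_1$ is spanned by $\{y\}-\{x_1\}$. So the dimension is at most
$8+4\cdot1+2\cdot2+1\cdot5=21$.
\item The span of the
$\lambda\hat F(1,\bfc)=\{yx_{c_1}\cdots x_{c_n}\}-\{x_1x_{c_1}\cdots x_{c_n}\}$.
In degree $5$ there are $8$ of these.
\end{enumerate}
The space $\mathcal J$ contains $\mathcal I$. It also contains every
$u*\hat F(\bfc)$, because \eqref{eq.FP} holds formally. But $25+21+8<55$, so
some $h(\bfb)$ of degree $5$ lies outside $\mathcal J$. This element is a
combination of $\hat f(\bfa)$ with $\bfa$ nonempty of degree at most $5$, hence
of weight at most $10$. One of those $\hat f(\bfa)$ lies outside $\mathcal J$.
\end{proof}

\noindent\textbf{Discussions}.\quad
A weaker reading of the conjecture takes each Taylor coefficient of
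\eqref{eq.conj} modulo the whole ideal $\fH^0*\mathfrak O$. We have neither
proved nor disproved this version. We have also not determined the exact
dimension of the $\Q$-span of the Ohno sums of a given weight.
Theorem~\ref{thm.explicit} reduces that question to relations among MZVs of
lower weight, and Corollary~\ref{cor.drop} gives a lower bound.

\section{Proof of the difference relation and its consequences}\label{sec.diff}

\subsection{Proof of Proposition~\ref{prop.diff}}

We work in $\C\langle\!\langle X,Y,q,r\rangle\!\rangle$. For $Q,S$ without
constant term, let $\Sigma(Q,S,\lambda)$ be the recursion
\begin{gather*}
 (m-X)\xi_m=Q\eta_m,\qquad
 (m+1-\lambda)\eta_{m+1}=(m-\lambda+Y)\eta_m+S\xi_m\qquad(m\ge1),\\
 (1-\lambda)\eta_1=S .
\end{gather*}
The last two equations say that
$(m-\lambda)\eta_m=S+\sum_{n<m}(Y\eta_n+S\xi_n)$. By induction on the length of
a word, its coefficient is $O(m^{-1}\log^Nm)$ in $\eta_m$ and
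$O(m^{-2}\log^Nm)$ in $\xi_m$, for some $N$.

For $(Q,S)=(q,r)$, iteration shows that the coefficient of $[\bfa]$ in $r\xi_m$
is the part $m_1=m$ of the nested series for $f(\bfa;\lambda)$. Hence, in
general, $S+S\sum_m\xi_m$ is the result of substituting $Q,S$ for $q,r$ in
$\cF(\lambda)$.

Put $\nu=\lambda-1$ and
\[
 \tilde q=Xq+qY-qrq-\lambda q,\qquad\tilde r=Yr+rX-rqr-\nu r .
\]
Let $(\xi_m,\eta_m)$ solve $\Sigma(\tilde q,r,\lambda)$, so that
$\alpha_\lambda\cF(\lambda)=r+r\sum_m\xi_m$. Define
\begin{equation}\label{eq.bar}
 \bar\xi_m=\frac{\xi_m+q\eta_m}{m-\nu},\qquad
 \bar\eta_m=\eta_{m+1}-r\bar\xi_m .
\end{equation}
The recursion gives
\[
 (m-X+qr)(\xi_m+q\eta_m)=q\bigl((m-\lambda+Y)\eta_m+r\xi_m\bigr)
 =(m-\nu)q\eta_{m+1}.
\]
Consequently
\begin{equation}\label{eq.one}
 (m-X+qr)\bar\xi_m=q\eta_{m+1},\qquad\text{that is,}\qquad
 (m-X)\bar\xi_m=q\bar\eta_m .
\end{equation}
The recursion and \eqref{eq.bar} also give
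\begin{equation}\label{eq.two}
 (m-\nu)\bar\eta_m=(m-\lambda+Y-rq)\eta_m .
\end{equation}
Since $\tilde r-(m-\nu+Y)r=-r(m-X+qr)$, it follows from \eqref{eq.one} and
\eqref{eq.two} that
\[
 (m-\nu+Y)\bar\eta_m+\tilde r\bar\xi_m=(m-\nu+Y-rq)\eta_{m+1}
 =(m+1-\nu)\bar\eta_{m+1}.
\]
Moreover $-\nu\eta_1=r$, so \eqref{eq.two} gives
$-\nu(1-\nu)\bar\eta_1=\tilde r-rX$.

Thus $(-\nu\bar\xi_m,-\nu\bar\eta_m)$ solves $\Sigma(q,\tilde r,\nu)$, except
that the initial value is changed by $-rX$. The recursion involves only left
multiplications, so this change affects only words ending with $X$. Writing
$\equiv$ for equality modulo words that begin with $Y$ or end with $X$, we get
\[
 \beta_\nu\cF(\nu)\equiv\tilde r-\nu\sum_m\tilde r\bar\xi_m .
\]
By \eqref{eq.one} and \eqref{eq.bar},
\[
 \tilde r\bar\xi_m\equiv r(X-qr-\nu)\bar\xi_m
 =r\xi_m+rq(\eta_m-\eta_{m+1}).
\]
The second term telescopes, since $\eta_m\to0$. Using
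$\tilde r\equiv-\nu r-rqr$ and $-\nu\eta_1=r$, we obtain
\[
 \beta_\nu\cF(\nu)\equiv-\nu r-rqr-\nu r\sum_m\xi_m+rqr
 =-\nu\,\alpha_\lambda\cF(\lambda).
\]
Both ends lie in $W$, so they are equal. \qed

\medskip
The same computation supplies the fact used in Section~\ref{sec.conj}.

\begin{lem}\label{lem.factor}
The element $h(\bfa)$ is a $\Z$-linear combination of sums $\{w\}$ with
$\deg w=\deg\bfa$.
\end{lem}

\begin{proof}
The truncations of $\sum h(\bfa)[\bfa]$ are $r+r\sum_{m<p}\xi_m$. Put
$e_m=(m-\lambda)\eta_m$ and $\bar e_m=(m-\nu)\bar\eta_m$. Then $e_1=r$, and
\eqref{eq.bar}--\eqref{eq.two} become
\begin{gather*}
 \bar e_m=\Bigl(1+\frac{Y-rq}{m-\lambda}\Bigr)e_m,\qquad
 e_{m+1}=\bigl(1+r(m-X)^{-1}q\bigr)\bar e_m,\\
 \xi_m=(m-X)^{-1}q\,\bar e_m-\frac{q}{m-\lambda}\,e_m .
\end{gather*}
For each $m$ there is at most one factor $m^{-a}$, followed by at most one
factor $(m-\lambda)^{-1}$. This is the ordering that defines $\{w\}$. Each
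letter $X,Y,q$ carries exactly one factor $1/m$ or $1/(m-\lambda)$, so the
degrees agree.
\end{proof}

\subsection{Recovering the Ohno relation}\label{sec.ohno}

The proof of \eqref{eq.main} did not use the Ohno relation. Since
$\Omega_{\bfc}$ commutes with the duality, applying \eqref{eq.main} to $\bfa$
and to $\bfa'$ gives
\[
 f(\bfa)-g(\bfa)=\sum_{\bfb,\bfc}\langle\Omega_{\bfc}[\bfb],\bfa\rangle
 \bigl(f(\bfb;0)-g(\bfb;0)\bigr)F(\bfc).
\]
Here $|\bfb|\le|\bfa|-2$, so $f=g$ by induction on the weight. Thus, once the
coefficients are known, no case of the reduced relation $F=G$ has to be assumed.

\end{document}
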